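\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{Nakai}{\textbf{Nakai Conjecture}}
\newtheorem*{Main}{\textbf{Main Theorem}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\ann}{ann}
\newcommand{\m}{\mathfrak m}

\title[A short proof of the Nakai conjecture]{A short proof of the Nakai conjecture for isolated weighted homogeneous hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
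The Nakai Conjecture predicts that a singular variety in characteristic zero carries a differential operator which is not generated by derivations. Yau, Zhu and Zuo proved that an isolated weighted homogeneous hypersurface singularity $f=0$ has such an operator of order two. We give a short elementary proof of their theorem. The operator is written in closed form, and it is shown not to be generated by applying it to $f^2$. The only quoted input is that the partial derivatives of $f$ form a regular sequence. As a complement, we show that the theorem remains true when compositions of arbitrarily many derivations are allowed.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. For a $k$-algebra $A$, let $\Der^q(A)$ be the module of $k$-linear differential operators on $A$ of order at most $q$ which annihilate $1$. Let $\der^q(A)\subseteq\Der^q(A)$ be the $A$-submodule spanned by the compositions of at most $q$ elements of $\Der^1(A)$. For a regular algebra of finite type the two modules agree in every order \cite{Grothendieck}. The converse is attributed to Nakai; see \cite{Mount}. We state it in the order-by-order form used in \cite{Singh,YZZ}.

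\begin{Nakai}
A finitely generated $k$-algebra $A$ with $\der^q(A)=\Der^q(A)$ for all $q\ge1$ is regular.
\end{Nakai}

Singh \cite{Singh} suggested that for a hypersurface the single equality $\der^2(A)=\Der^2(A)$ should already force regularity.

The conjecture implies that of Zariski and Lipman \cite{Becker,Rego}. It has been proved for irreducible curves \cite{Mount}, for plane curves \cite{Singh}, and for varieties with smooth normalization \cite{Traves}. Vigu\'e \cite{Vigue} treated cones over smooth plane curves of degree at least three, and Diethorn et al.\ \cite{DJM} found explicit generators for the operators of orders two and three on these cones. Brieskorn singularities were treated in \cite{XYZ}, and fewnomial and cusp singularities in \cite{XYZZ}. Yau, Zhu and Zuo \cite{YZZ} then proved the following theorem. Our purpose is to give a simpler proof of it.

\begin{Main}[Yau--Zhu--Zuo]
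Let $n\ge1$, let $f\in k[x_1,\ldots,x_n]$ be weighted homogeneous with an isolated singularity at the origin, and let $A$ be either $k[x_1,\ldots,x_n]/(f)$ or its localization at the origin. Then
\[
 \der^2(A)\subsetneq\Der^2(A).
\]
In particular, Singh's criterion and the Nakai Conjecture hold for these hypersurfaces.
\end{Main}

We say that $f$ is weighted homogeneous of type $(w_1,\ldots,w_n;d)$, with $w_i$ and $d$ positive integers, if it is homogeneous of degree $d$ when $x_i$ is given weight $w_i$.

\subsection{Proof idea and organization}
Write $f_i=\partial f/\partial x_i$ and $J=(f_1,\ldots,f_n)$. The proof has three steps.

\emph{Choose a multiplier.}
Section~\ref{sec:multiplier} finds a polynomial $b$ with $bx_2,\ldots,bx_n\in J$ and $bf_1\notin(f)+J^2$. Its existence comes from the nilpotence of $x_1$ modulo $J$.

\emph{Write down the operator.}
From $b$, Section~\ref{sec:operator} builds a second order operator $D$ which preserves $(f)$ and satisfies $D(f^2)=2bff_1$.

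\emph{Test it on $f^2$.}
A vector field preserving $(f)$ also preserves $(f^2)$. Section~\ref{sec:test} deduces that if $D$ is generated by derivations modulo $f$, then $D(f^2)\in f\bigl((f)+J^2\bigr)$.

Section~\ref{sec:main} compares the three statements. It ends with examples and with the complement on longer compositions, neither of which is needed for the Main Theorem.

The only earlier proof of the full statement known to us is that of \cite{YZZ}. It passes to general linear coordinates, builds $n$ symbols from the adjugate of the Hessian, lifts them by a theorem of Singh, and shows by cofactor identities and a Grothendieck residue that one of the lifts is not generated. None of these steps is needed here. We also need no generators for $\Der^1(A)$ and no separate argument for $n=1$.

Some ideas are inherited. Building a second order operator from the Euler field and Hamiltonian corrections is the approach of \cite{YZZ}, and related formulas appear in \cite{DJM}. Comparison of coefficients in a conormal module is also used in \cite{YZZ}, for a different ideal. That tangent vector fields preserve every power of $(f)$ is the starting point of the theory of logarithmic differential operators \cite{Calderon,Schulze}. What we add is the choice of $b$, formula \eqref{eq:D}, and the use of $f^2$ as a test element.

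\subsection{Rings and notation}
Put $P=k[x_1,\ldots,x_n]$, $\m=(x_1,\ldots,x_n)$ and $R=P_\m$. The letter $S$ stands for either $P$ or $R$, so that $A=S/fS$ covers both cases of the theorem. We write $\partial_i=\partial/\partial x_i$ and $f_{ij}=\partial_i\partial_jf$. A product of operators means their composition.

\section{The Euler field and the multiplier}\label{sec:multiplier}

This section contains all the commutative algebra in the proof. We normalize the Euler field by
\begin{equation}\label{eq:euler}
 L_i=\frac{w_i}{d}\,x_i,\qquad E=\sum_{i=1}^nL_i\partial_i,
 \qquad\text{so that}\qquad E(f)=\sum_{i=1}^nL_if_i=f.
\end{equation}
Thus $f\in J$, and $V(J)$ is the singular locus. It consists of the origin alone, since any other point $a\in V(J)$ would give a curve $t\mapsto(t^{w_1}a_1,\ldots,t^{w_n}a_n)$ of singular points through the origin. Hence the Milnor algebra
\[
 M=P/J=R/JR
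\]
is a nonzero Artinian local ring.

In a regular local ring every system of parameters is a regular sequence, and the conormal module of a regular sequence is free on that sequence \cite[Theorems 16.2, 17.4 and 17.8]{Matsumura}. For $f_1,\ldots,f_n$ and elements $a_i\in R$, this says that
\begin{equation}\label{eq:conormal}
 \sum_{i=1}^na_if_i\in J^2R\quad\Longrightarrow\quad a_1,\ldots,a_n\in JR.
\end{equation}

The multiplier will be taken from the ideal
\[
 N=\{u\in M: x_2u=\cdots=x_nu=0\},
\]
which is all of $M$ when $n=1$.

\begin{lemma}[Choice of the multiplier]\label{lem:multiplier}
We have $N\ne x_1N$. If the class of $b\in P$ lies in $N\setminus x_1N$, then
\[
 bf_1\notin fR+J^2R.
\]
\end{lemma}

\begin{proof}
The ideal $N$ is nonzero because it contains the socle of $M$. Since $x_1$ is nilpotent in $M$, it follows that $N\ne x_1N$.

Suppose that $bf_1-cf\in J^2R$ for some $c\in R$. By \eqref{eq:euler},
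\[
 (b-cL_1)f_1-\sum_{j\ge2}cL_jf_j\in J^2R.
\]
By \eqref{eq:conormal}, in $M$ we have $cL_j=0$ for $j\ge2$ and $b=cL_1$. The first equalities say that $c\in N$. The last then gives $b\in x_1N$, contrary to the choice of $b$.
\end{proof}

\section{An explicit second order derivation}\label{sec:operator}

This section attaches an operator to any $b\in P$ whose class lies in $N$. For $j\ge2$ we have $bL_j\in J$, so there is a polynomial vector field $\eta_j$ with
\[
 \eta_j(f)=bL_j.
\]
Let $H_j=f_1\partial_j-f_j\partial_1$, and define
\begin{equation}\label{eq:D}
 D=b\,\partial_1(E-1)-\sum_{j\ge2}\eta_jH_j.
\end{equation}
This operator has order at most two, and $D(1)=0$. One identity shows that it descends to the hypersurface and also gives its value on $f^2$.

\begin{proposition}\label{prop:operator}
For every $h\in S$,
\begin{equation}\label{eq:Dfh}
 D(fh)=f\bigl(D(h)+2b\,\partial_1h\bigr).
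\end{equation}
Consequently $D$ induces an element of $\Der^2(S/fS)$, and $D(f^2)=2bff_1$.
\end{proposition}

\begin{proof}
Since $E(f)=f$ and $H_j(f)=0$, we have
\[
 (E-1)(fh)=fE(h),\qquad H_j(fh)=fH_j(h).
\]
Also $\sum_{j\ge2}L_jH_j=f_1E-f\partial_1$ by \eqref{eq:euler}. The Leibniz rule now gives
\begin{align*}
 D(fh)&=b\,\partial_1\bigl(fE(h)\bigr)-\sum_{j\ge2}\eta_j\bigl(fH_j(h)\bigr)\\
 &=b\Bigl(f_1E-\sum_{j\ge2}L_jH_j\Bigr)(h)
   +f\Bigl(b\,\partial_1E-\sum_{j\ge2}\eta_jH_j\Bigr)(h)\\
 &=bf\,\partial_1h+f\,(D+b\,\partial_1)(h).
\end{align*}
This is \eqref{eq:Dfh}. It shows that $D(fS)\subseteq fS$, so $D$ descends. Taking $h=1$ gives $D(f)=0$, and then $h=f$ gives $D(f^2)=2bff_1$.
\end{proof}

\section{The generation test}\label{sec:test}

This section gives a necessary condition for generation. It uses neither homogeneity nor isolatedness. Let $\mathcal D$ be the $S$-module of operators
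\[
 \sum_ia_i\partial_i+\sum_{i\le j}a_{ij}\partial_i\partial_j,\qquad a_i,a_{ij}\in S.
\]

\begin{proposition}[Necessary condition]\label{prop:test}
If $T\in\mathcal D$ preserves $fS$ and induces an element of $\der^2(S/fS)$, then
\[
 T(f^2)\in f\,(fS+J^2S).
\]
\end{proposition}

\begin{proof}
Every derivation of $S/fS$ is induced by a vector field $\xi=\sum_ia_i\partial_i$ with $\xi(f)\in fS$, obtained by lifting its values on the $x_i$. Such a field preserves $f^2S$, because $\xi(f^2)=2f\xi(f)$. By hypothesis, $T$ induces the same operator as some $S$-linear combination $G\in\mathcal D$ of such fields and of products of two of them. Then $G(f^2)\in f^2S$.

The difference $T-G$ maps $S$ into $fS$. Evaluating it first on the $x_i$ and then on the $x_ix_j$ shows that all its coefficients are divisible by $f$. So $T=G+fT'$ with $T'\in\mathcal D$. Finally $T'(f^2)\in fS+J^2S$, since
\[
 \partial_i(f^2)=2ff_i,\qquad \partial_i\partial_j(f^2)=2ff_{ij}+2f_if_j.\qedhere
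\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to apply the test to the operator. The next statement gives the global and the local assertion together.

\begin{theorem}\label{thm:main}
Choose $b\in P$ with class in $N\setminus x_1N$. For both $S=P$ and $S=R$, the operator \eqref{eq:D} induces an element of $\Der^2(S/fS)$ which is not in $\der^2(S/fS)$.
\end{theorem}

\begin{proof}
Such a $b$ exists by Lemma~\ref{lem:multiplier}, and $D$ descends by Proposition~\ref{prop:operator}. If the induced operator were in $\der^2(S/fS)$, Propositions~\ref{prop:operator} and~\ref{prop:test} would give
\[
 2bff_1=D(f^2)\in f\,(fS+J^2S).
\]
Cancelling $2f$ yields $bf_1\in fS+J^2S\subseteq fR+J^2R$, which contradicts Lemma~\ref{lem:multiplier}.
\end{proof}

This proves the Main Theorem.

\subsection{Explicit certificates}
We write out \eqref{eq:D} for two kinds of singularities considered in \cite{YZZ}.

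\begin{example}[Brieskorn type]
Let $f=x_1^{m_1}+\cdots+x_n^{m_n}$ with all $m_i\ge2$. The monomial $b=\prod_{j\ge2}x_j^{m_j-2}$ lies in $N$ and not in $x_1M$. We may take $\eta_j=m_j^{-2}\,b\,x_j^{2-m_j}\partial_j$. For $f=x^2+y^3$ this gives $b=y$ and
\[
 18D=9xy\,\partial_x^2+12y^2\partial_x\partial_y-4x\,\partial_y^2+3y\,\partial_x.
\]
\end{example}

\begin{example}[Loop type]
Let $f=x^2y+y^2z+z^3x$, of type $(4,5,3;13)$, and put $b=6x^2z-yz^2$. Then $b\in N$, since
\[
 by=3xzf_x-z^2f_z,\qquad bz=2xf_z-yf_x.
\]
The ideal $J$ is spanned by $f_z=y^2+3xz^2$ in weight $10$ and by $zf_y=x^2z+2yz^2$ in weight $11$. So $xz^2$ and $b$ are nonzero in $M$. As $xz$ is the only monomial of weight $7$, the ideal $N$ vanishes in that weight, and hence $b\notin xN$. The resulting operator is
\begin{align*}
 D=b\,\partial_x(E-1)
 &-\tfrac5{13}(3xz\,\partial_x-z^2\partial_z)(f_x\partial_y-f_y\partial_x)\\
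 &-\tfrac3{13}(2x\,\partial_z-y\,\partial_x)(f_x\partial_z-f_z\partial_x).
\end{align*}
\end{example}

\subsection{Compositions of arbitrary length}
In \cite{Mount}, generation refers to the whole algebra generated by the first order derivations. The Main Theorem does not settle this form of the conjecture, because the higher order terms in a sum of long compositions may cancel. Formula \eqref{eq:D} settles it as well. We use a familiar device in this subject (compare \cite{Traves}): an ideal preserved by all derivations but not by all differential operators.

Give $x_i$ the degree $q_i=w_i/d$, so that $E(u)=(\deg u)u$ for homogeneous $u$, and put $q=\sum_iq_i$. We quote two standard facts about the graded Artinian complete intersection $M$ \cite[Chapter~3]{BH}. Every ideal $I\subseteq M$ satisfies $\ann\ann I=I$, and the socle of $M$ lies in degree $\sigma=\sum_i(\deg f_i-\deg x_i)=n-2q$.

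\begin{theorem}\label{thm:ring}
For $A$ as in the Main Theorem, $\Der^2(A)$ is not contained in the ring $\Delta(A)$ of operators generated by $A$ and $\Der^1(A)$.
\end{theorem}

\begin{proof}
Congruences below are modulo $JS$. For any vector field $\xi$, differentiating $\xi(f)$ gives
\begin{equation}\label{eq:commute}
 \xi(f_i)\equiv\partial_i\bigl(\xi(f)\bigr).
\end{equation}
If $\xi(f)\in fS$, the right side lies in $JS$. Hence $\Delta(A)$ preserves the ideal $JA$ and all its powers.

Among the polynomials $f_r(x_1,0,\ldots,0)$, choose a nonzero one $cx_1^e$ with $e$ minimal. Put $I=(x_2,\ldots,x_n)M$. Then $M/I=k[x_1]/(x_1^e)$, and the class of $f_{1r}$ in this ring is $ce\,x_1^{e-1}$. So $f_{1r}\notin I$ and $\m f_{1r}\subseteq I$. Since $N=\ann I$ and $I=\ann N$, there is a homogeneous $b\in P$ with class in $N$ such that $bf_{1r}$ is a nonzero element of the socle of $M$. In particular,
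\[
 \deg b+1-q_1-q_r=n-2q.
\]

Let $D$ be the operator \eqref{eq:D} for this $b$. By \eqref{eq:commute},
\[
 \eta_jH_j(f_r)=\eta_j(f_1f_{jr}-f_jf_{1r})
 \equiv\partial_1(bL_j)f_{jr}-\partial_j(bL_j)f_{1r}.
\]
Sum over $j\ge2$ and use $\sum_{j\ge2}L_jf_{jr}=E(f_r)-L_1f_{1r}\equiv-L_1f_{1r}$. This gives
\[
 \sum_{j\ge2}\eta_jH_j(f_r)\equiv-\bigl(E(b)+(q-q_1)b\bigr)f_{1r}.
\]
Since $(E-1)f_r=-q_rf_r$, we obtain
\[
 D(f_r)\equiv(\deg b+q-q_1-q_r)\,bf_{1r}=(n-1-q)\,bf_{1r}.
\]
The scalar $n-1-q$ equals $-q$ for $n=1$ and equals $(n-2+\sigma)/2$ in general, where $\sigma\ge0$. So it is nonzero unless $n=2$ and $\sigma=0$. Outside this case $D$ does not preserve $JA$, and therefore does not lie in $\Delta(A)$.

Suppose that $n=2$ and $\sigma=0$. Then $J=\m$, so the quadratic part of $f$ is nondegenerate. If $w_1=w_2$, then $f$ is a quadratic form. If, say, $w_1>w_2$, then $f=x_2(\alpha x_1+\beta x_2^m)$ with $\alpha\ne0$ and $m\ge2$. In both cases $f=uv$ for polynomial coordinates $u,v$ centered at the origin. The operator $u\partial_u^2$ preserves $(uv)$ and sends $u^2$ to $2u$. It does not preserve $J^2A=\m^2A$, so it is not in $\Delta(A)$.
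\end{proof}

\section*{Statement on the use of AI}
This paper was written by an AI system. No computer algebra was used.

\end{document}
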